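# Scaling function of the local Chern marker in topological Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single-parameter scaling law for the disorder-driven transition between a trivial and a topological Anderson insulator. We consider the lattice Bernevig-Hughes-Zhang (BHZ) model on an open sample of size $L$ with weak disorder of strength $W$. The local Chern marker of a single cell converges in mean square to $F(z)$, with $z=\alpha(W^2-W_c^2)L$ and an explicit constant $\alpha$. We identify $F$ as one half plus the marker of a continuum Dirac billiard. It depends neither on the band curvature nor on the disorder distribution. The law holds for sizes up to $\exp(W^{-1/5})$, far beyond the scale $W^{-2}$ set by the Born mass shift. Throughout this range the variance of the marker is at most of order $W^2\log^9L$. The result turns a numerically observed collapse into a theorem and extends it from disorder averages to individual samples.

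*Introduction.—* Disorder can turn a trivial insulator into a topological one [1]. The usual explanation is that scattering shifts the Dirac mass, by an amount proportional to $W^2$ in the Born approximation [2]. In finite samples the transition can be followed with the local Chern marker [3], whose finite-size scaling in clean systems was studied numerically in Ref. [4].

Assunção, Ferreira, and Lewenkopf [5] found numerically that the averaged central marker of the disordered BHZ model depends only on $(W^\mu-W_c^\mu)L$, with $\mu\approx2$ and $W_c\propto\sqrt M$. They supported this with a first Born argument and speculated that the scaling function is universal. For the Haldane model, Mildner *et al.* [6] found a correlation length exponent near 1 at weak disorder, and marker fluctuations fitted by a power of $L$. Later simulations treat ribbons [7] and the strong-disorder transition [8].

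Rigorous work has addressed other quantities. Bal [9] derives the Born correction by homogenization and computes interface indices. Panati, Rojas-Molina, and Rossi [10] prove delocalization between phases with different Chern numbers. To our knowledge, the finite-size scaling limit of the marker has not been established, even without disorder.

In this Letter we prove that the limit exists, identify it, and show that it survives disorder up to stretched-exponential sizes. This requires the self-energy to all orders, including its dependence on the distance to the edge. Complete proofs are given in the Supplemental Material.

*Model and methods.—* In units where the lattice constant and the Dirac velocity equal one, the particle-hole symmetric BHZ block [11] is

$$H_M=\sigma_x\sin k_x+\sigma_y\sin k_y+\sigma_z\,[M+b(4-2\cos k_x-2\cos k_y)]\equiv\mathbf d\cdot\boldsymbol\sigma ,\tag{1}$$

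with any $b>0$. Let $\Omega$ be an open rectangle with sides parallel to the axes and containing the origin. The sample is $\Lambda=L\Omega\cap\mathbb Z^2$ with open boundaries, and $H=H_M+WV$.

The on-site terms $V_s$ are independent, identically distributed Hermitian $2\times2$ matrices with the following properties:

1. $\mathbb EV_s=0$ and $\|V_s\|\le1$.
2. $V_s$ is a Lipschitz function of a finite-dimensional standard Gaussian vector.
3. The law of $V_s$ is invariant under $V\mapsto\sigma_zV\sigma_z$ and $V\mapsto-\sigma_x\overline V\sigma_x$.

This class contains the uniform Anderson disorder of Ref. [5], independent uniform energies on the two orbitals, and uniform random masses. The Born coefficient is

$$\alpha=\tfrac12\,\mathbb E\operatorname{tr}(\sigma_zV_0\sigma_zV_0)\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\frac{d_z}{|\mathbf d|^2}\bigg|_{M=0}.\tag{2}$$

For scalar energies uniform in $[-\frac12,\frac12]$, the prefactor is $1/12$ and $\alpha>0$.

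*Local Chern marker.—* Let $P$ project onto negative energies and let $S=1-2P$. We write $\delta_r$ for the pair of orbitals at site $r$; inner products and norms include the sum over the pair. The marker at the origin is

$$\mathcal C=-4\pi\operatorname{Im}\langle\delta_0,PxPyP\delta_0\rangle=\frac\pi2\operatorname{Im}\langle xS\delta_0,\;S\,yS\delta_0\rangle .\tag{3}$$

The second form follows from $x\delta_0=y\delta_0=0$. The overall sign is chosen so that the topological phase has $\mathcal C=+1$.

*Phase transition and scaling.—* Define the Dirac operator

$$D_z=-i\boldsymbol\sigma\cdot\nabla-z\sigma_z\ \text{ on }\Omega,\qquad(\boldsymbol\sigma\cdot\mathbf t)\psi=\psi\ \text{ on }\partial\Omega,\tag{4}$$

acting on spinors in $H^1(\Omega)$, where $\mathbf t$ is the counterclockwise unit tangent. This is the infinite-mass boundary condition [12]. Its relation to the $k^2$ term of lattice Dirac models is discussed in Ref. [13].

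Let $S_z=\operatorname{sgn}D_z$. Let $\delta_\kappa(\rho)=\kappa^2\varphi(\kappa\rho)$, where $\varphi$ is real, smooth, radial, compactly supported, and of unit integral. Let $c_L(z)$ be the marker of the clean sample with mass $-z/L$.

**Theorem 1 (scaling function).** *As $L\to\infty$, $c_L(z)$ converges uniformly on bounded intervals to*

$$F(z)=\frac12+\lim_{\kappa\to\infty}\frac\pi2\operatorname{Im}\langle xS_z\delta_\kappa,\;S_z\,yS_z\delta_\kappa\rangle .\tag{5}$$

*The function $F$ is continuous and independent of $b$. It tends exponentially fast to $0$ as $z\to-\infty$ and to $1$ as $z\to+\infty$.*

**Theorem 2 (disorder).** *For each large $\ell$ there is a smooth function $M_c$ on $[0,\ell^{-5}]$ with*

$$M_c(0)=0,\qquad M_c'(W)=2W[\alpha+o(1)]\quad\text{uniformly as }\ell\to\infty,\tag{6}$$

*and with the following property. Given $Z$, there are constants $C,L_0,\ell_0$ such that, whenever $\ell\ge\ell_0$, $W\le\ell^{-5}$, $L_0\le L\le e^\ell$, and $z=[M_c(W)-M]L$ lies in $[-Z,Z]$,*

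$$\big(\mathbb E\,|\mathcal C-c_L(z)|^2\big)^{1/2}\le C\,W\ell^{9/2}.\tag{7}$$

*Phase diagram.—* Suppose $\alpha>0$. Fix a small $W_0$ and take $\ell=W_0^{-1/5}$. For $0\le M\le M_c(W_0)$, define $W_c(M)$ by $M_c(W_c)=M$. Integrating Eq. (6) gives $M_c(W)-M=[\alpha+o(1)](W^2-W_c^2)$. The right side of Eq. (7) is at most $CW_0^{1/10}$. The two theorems therefore give the following.

**Corollary.** *Let $W_0\to0$ and $L\to\infty$, with $W\le W_0$, $L\le\exp(W_0^{-1/5})$, and $(W^2-W_c^2)L$ bounded. Then, in mean square and hence on average,*

$$\mathcal C=F\big(\alpha\,[W^2-W_c^2(M)]\,L\big)+o(1),\qquad W_c(M)=[1+o(1)]\sqrt{M/\alpha}.\tag{8}$$

This is the law proposed in Ref. [5], with $\mu=2$ exactly. The disorder distribution and $b$ enter only through the argument of $F$. When $ML$ stays bounded, $W_c$ may be replaced by its Born value. For larger samples the proof uses the full line $M_c(W)$. Since the origin can be any interior point of $\Omega$, the result describes the whole interior profile of the marker.

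Taking $\ell=\log L$ in Eq. (7) gives

$$\operatorname{Var}\mathcal C\le C^2W^2\log^9L\qquad\text{for large }L\text{ and }W\le(\log L)^{-5},\tag{9}$$

throughout the transition window. A power-law growth of the variance, like the one fitted for the Haldane model in Ref. [6], therefore cannot persist in the weakly disordered BHZ model over this range.

*Conclusions.—* At weak disorder, the marker of a typical sample follows the scaling function of a clean Dirac billiard over a stretched-exponential range of sizes. Our theorems are asymptotic in $W$, and they do not cover the Haldane and Kane-Mele models or particle-hole asymmetric bands. They also make no claim about $L\to\infty$ at fixed $W$, where a crossover to quantum Hall criticality is expected.

---

# Supplemental Material

## I. Summary

Section II treats the clean sample, and Sec. III proves Theorem 1. Section IV bounds the exact self-energy and constructs $M_c$. Section V proves Theorem 2.

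The symbol $\lesssim$ hides constants that depend only on $b$, $\Omega$, $Z$, and the law of $V$. Unlabelled norms are $\ell^2$ norms or the corresponding operator norms. With $G(\eta)=(H-i\eta)^{-1}$ and $(x_1,x_2)=(x,y)$, we use

$$S=\frac1\pi\int_{-\infty}^{\infty}G(\eta)\,d\eta,\qquad[x_j,G]=-GJ_jG,\qquad J_j=[x_j,H].\tag{S1}$$

The first formula holds for invertible $H$, with the integral taken as a symmetric limit. The operator $J_j$ is bounded and independent of $M$ and $V$. The antiunitary map $\Xi\psi=\sigma_x\overline\psi$ anticommutes with $H_M$ and with $D_z$.

## II. The clean sample

Put $\lambda=(b-\frac12)/(b+\frac12)\in(-1,1)$. On a row $n=1,\dots,N$, define $\omega(n)=(1-\lambda^n)(1-\lambda^{N+1-n})$. On $\Lambda$, let $\omega$ be the product of the weights in the two directions. It is bounded above and below by positive constants and approaches 1 exponentially away from the boundary.

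**Lemma 1.** *For any $\psi$ on $\Lambda$, the function $\phi=\psi/\omega$ satisfies*

$$\|\nabla\phi\|^2+\sum_{\rm sides}\ \sum_{s\in\rm side}|(1-\boldsymbol\sigma\cdot\mathbf t)\phi(s)|^2\lesssim\|H_0\psi\|^2,\tag{S2}$$

*where $H_0=H_{M=0}$ and $\nabla$ runs over bonds inside $\Lambda$.*

*Proof.* Write $H_0=h_x+h_y$ with $h_j=\sigma_jT_j+b\sigma_z\Delta_j$. Here $T_j$ and $\Delta_j\ge0$ are the restrictions of $\sin k_j$ and $2-2\cos k_j$. On a rectangle, scalar operators in different directions commute. Hence $\{h_x,h_y\}=2b^2\Delta_x\Delta_y\ge0$, and $\|H_0\psi\|^2\ge\|h_x\psi\|^2+\|h_y\psi\|^2$. It suffices to treat one row.

The operator $\sigma_zh_x=i\sigma_yT_x+b\Delta_x$ commutes with $\sigma_y$. Consider the component with $\sigma_y=+1$. Set $\psi(0)=\psi(N+1)=0$ and $a_n=\psi(n+1)-\psi(n)$. Then $g=\sigma_zh_x\psi$ obeys

$$g(n)=(b+\tfrac12)(a_{n-1}-\lambda a_n).$$

Solving this recursion downward from $n=N$ and summing gives

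$$\psi(n)=c\,(1-\lambda^{N+1-n})+\xi(n),\qquad\xi(N+1)=0,\qquad\|\nabla\xi\|\lesssim\|g\|.$$

A sequence that vanishes at $k=0$ satisfies $|\xi(k)|\le\sqrt k\,\|\nabla\xi\|$. Dividing it by $1-\lambda^k$ for $k\ge1$ therefore increases its gradient norm by at most a constant factor.

Apply this at the right end. The sequence $\psi(n)/(1-\lambda^{N+1-n})$ has gradient norm $\lesssim\|g\|$ and vanishes at $n=0$. Applying it again at the left end gives $\|\nabla\phi\|+|\phi(1)|\lesssim\|g\|$.

The component with $\sigma_y=-1$ is the mirror image. For columns, replace $\sigma_y$ by $-\sigma_x$. These four boundary estimates are the ones in Eq. (S2). ∎

We now rescale. Positions become $\rho=s/L$, sums carry the weight $L^{-2}$, and $h=LH_{-z_L/L}$ on $\Lambda$, with $z_L\to z$. Lattice functions are said to converge if their piecewise constant interpolations converge in $L^2$.

**Lemma 2.** *$D_z$ is self-adjoint and invertible. For large $L$, $\|h^{-1}\|\lesssim1$. The operators $(h-i\eta)^{-1}$ and $\operatorname{sgn}h$ converge strongly to $(D_z-i\eta)^{-1}$ and $S_z$.*

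*Proof.* The operator $D_z$ is symmetric, because the normal current vanishes between spinors that obey Eq. (4).

To exclude zero modes we use the "integral of the square" from the theory of the Ising model [14]. A nonzero kernel would contain a $\Xi$-invariant spinor $(\xi,\bar\xi)$. In complex notation, with $\zeta=x+iy$, it satisfies

$$\bar\partial\xi=-\tfrac{iz}2\bar\xi\ \text{ in }\Omega,\qquad t\,\xi^2=|\xi|^2\ \text{ on }\partial\Omega .$$

Thus $d(\xi^2d\zeta)=2z|\xi|^2\,dx\wedge dy$ is real, so $\operatorname{Im}(\xi^2d\zeta)=dq$ for a real function $q\in H^1(\Omega)$. This function is constant on $\partial\Omega$, and $|\Delta q|=2|z||\xi|^2=2|z||\nabla q|$. Hence $\Delta q=\boldsymbol\beta\cdot\nabla q$ with bounded $\boldsymbol\beta$. The weak maximum principle [15, Theorem 8.1] makes $q$ constant, so $\xi=0$.

Next suppose that $\|\psi_L\|+\|h\psi_L\|$ is bounded. By Lemma 1, $\psi_L/\omega$ is bounded in discrete $H^1$, and its violation of the boundary condition is $O(L^{-1/2})$ in $L^2(\partial\Omega)$. By compactness, a subsequence of $\psi_L$ converges to some $\psi$ in the domain of $D_z$. Testing against functions in $C_c^\infty(\Omega)$ shows that $h\psi_L\to D_z\psi$ weakly.

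If $\|h^{-1}\|$ were unbounded, this would produce a normalized zero mode. So it is bounded.

Finally, take $\psi_L=(h-i\eta)^{-1}g_L$ with $g_L\to g$. Every limit point solves $(D_z-i\eta)\psi=g$, and the solution is unique. This proves surjectivity, self-adjointness, and resolvent convergence. The uniform gap then gives convergence of the sign functions. ∎

## III. The scaling function

Here we prove Theorem 1. We keep the rescaled units, with $\delta=L^2\delta_0$; Eq. (3) is unchanged by this rescaling. In this section $G$ and $S$ refer to $h$.

The difficulty is that $\|xS\delta\|^2$ diverges like $\log L$. We remove the divergence by comparing with an infinite crystal. Fix $z_0\ne0$ and let $h_\infty=LH_{-z_0/L}$ on the full lattice, with corresponding operators $G_\infty$ and $S_\infty$. Sobolev norms are defined by the Fourier weight $\langle p\rangle=(1+|p|^2)^{1/2}$, and we set $a=1/4$.

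**Bulk terms.** Let $v_j=x_jS_\infty\delta$. Its Fourier transform $i\partial_jS_\infty(p)$ converges pointwise and is $O(\langle p\rangle^{-1})$, uniformly in $L$. So $v_j$ and $S_\infty v_j$ converge in $H^{-a}$. The transform of $x_iv_j$ is $O(\langle p\rangle^{-2})$, so $x_iv_j$ converges in $H^a$.

With $\mathbf n=\mathbf d/|\mathbf d|$, the bulk marker is the Chern number:

$$\frac\pi2\operatorname{Im}\langle v_1,S_\infty v_2\rangle=-\frac1{4\pi}\int\mathbf n\cdot(\partial_1\mathbf n\times\partial_2\mathbf n)\,d^2p=\tfrac12(1+\operatorname{sgn}z_0).\tag{S3}$$

**Comparison with the sample.** Choose a real $\chi\in C_c^\infty(\Omega)$ equal to 1 near the origin, and set $Y=h\chi-\chi h_\infty$. This is a finite sum of lattice shifts times smooth functions. It is uniformly bounded on $H^{\pm a}$ and on $L^2$, and it converges strongly to $-i\boldsymbol\sigma\cdot\nabla\chi+(z_0-z)\sigma_z\chi$. The resolvent identity gives

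$$G\chi=\chi G_\infty-GYG_\infty,\qquad S\chi=\chi S_\infty+E,\qquad E=-\frac1\pi\int GYG_\infty\,d\eta .\tag{S4}$$

The first identity and its adjoint show, for any cutoff in $C_c^\infty(\Omega)$, that

$$\|\chi G\|_{L^2\to H^a}+\|G\chi\|_{H^{-a}\to L^2}\lesssim\langle\eta\rangle^{-3/4}.\tag{S5}$$

They also show that both maps take convergent sequences to convergent sequences.

Put $w_j=x_jE\delta$. Both $Ev_j$ and $w_j$ have the form $-\pi^{-1}\int G(\eta)g(\eta)\,d\eta$, with

$$g=YG_\infty v_j\qquad\text{and}\qquad g=x_jYG_\infty\delta-J_jGYG_\infty\delta,$$

respectively. In both cases $g(\eta)$ converges in $L^2$ and $\|g(\eta)\|\lesssim\langle\eta\rangle^{-3/4}$. For the first this follows from $v_j\in H^{-a}$. For the second we use three facts:

- $x_jY=Yx_j+O(1/L)$;
- $\|x_jG_\infty\delta\|\lesssim\langle\eta\rangle^{-1}$;
- Eq. (S5), with a larger cutoff, applies to $YG_\infty\delta$, which converges in $H^{-a}$ and is bounded there uniformly in $\eta$.

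By dominated convergence, $Ev_j$ and $w_j$ converge in $L^2$, while $\chi Ev_j$ and $\chi w_j$ converge in $H^a$.

Now $u_j=x_jS\delta=\chi v_j+w_j$, and Eq. (S4) gives the exact identity

$$\begin{aligned}\langle u_1,Su_2\rangle-\langle v_1,S_\infty v_2\rangle={}&-\langle(1-\chi^2)v_1,S_\infty v_2\rangle+\langle v_1,\chi Ev_2\rangle\\&+\langle\chi S_\infty v_1+Ev_1,\,w_2\rangle+\langle w_1,\,\chi S_\infty v_2+Ev_2+Sw_2\rangle .\end{aligned}\tag{S6}$$

The vector $(1-\chi^2)v_1$ converges in $H^a$, because $1-\chi^2$ is a combination of $x$ and $y$ with smooth bounded coefficients. Every term on the right therefore pairs convergent sequences, either in $L^2$ or between $H^a$ and $H^{-a}$.

It follows that $c_L(z_L)$ converges whenever $z_L\to z$, to a limit $F(z)$ that depends only on $z$. This implies locally uniform convergence and continuity of $F$.

**Identification of the limit.** Repeat the argument for the continuum operators, with $\delta_\kappa$ in place of $\delta$. The Fourier bounds hold uniformly in $\kappa$; for $x_jG_\infty\delta_\kappa$ the bound $\langle\eta\rangle^{-3/4}$ is enough. So the right side of Eq. (S6) has the same limit as before.

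In the bulk term, derivatives of $\hat\varphi(p/\kappa)$ drop out because $\operatorname{tr}S_\infty(p)=0$. What remains is the integral in Eq. (S3) for the continuum Dirac symbol, weighted by $\hat\varphi(p/\kappa)^2$. It tends to $\frac12\operatorname{sgn}z_0$, which is smaller than the lattice value by $\frac12$. This proves Eq. (5).

**Large $|z|$.** Work in the continuum with $z_0=z$. Then $Y$ is supported away from the origin, and the bulk symbols are analytic for $|\operatorname{Im}p|\le|z|/2$. Shifting contours shows that $(1-\chi^2)v_1$ is $O(e^{-c|z|})$ in $H^a$. It also gives

$$\|g\|+\|\partial_\eta g\|\lesssim e^{-c|z|}\langle\eta\rangle^{-3/4}\qquad\text{for }g=YG_\infty\delta\text{ and }g=YG_\infty v_j .$$

No gap estimate is needed to integrate $Gg$. On $|\eta|\le1$, subtract $g(0)$ and use $\|\eta G\|\le1$ and $\|\int_{-1}^1G\,d\eta\|\le\pi$. For the $H^a$ norms, first insert $\chi G=G_\infty\chi-G_\infty Y^*G$, and subtract $G_\infty(0)$ as well.

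Every term on the right of Eq. (S6) is then $O(e^{-c|z|})$, so Eq. (S3) gives the two limits of $F$. ∎

## IV. Impurity self-energy

We return to lattice units. Assume $|M|\le b$ and $0<W\le\ell^{-5}$, and set $\varepsilon=W^2\ell$. Let $X$ be either $\Lambda$ or the torus $\mathbb T$ of side $\lceil e^{2\ell}\rceil$, which contains $\Lambda$.

### A. Exact identities

We apply the Feshbach-Schur formula to the disorder average, as is done in homogenization [16]. Let $H$ act on square-integrable random vectors. Let $\Pi=\mathbb E$, $\Pi^\perp=1-\Pi$, and $\bar G=\mathbb EG$. On the range of $\Pi^\perp$, define $G^\perp=(\Pi^\perp H\Pi^\perp-i\eta)^{-1}$, and put $\Phi(\eta)=WG^\perp V\Pi$. For deterministic $g$,

$$\bar G^{-1}=H_M-i\eta+\Sigma,\qquad\Sigma=-W^2\,\Pi VG^\perp V\Pi,\qquad(G-\bar G)g=-\Phi\bar Gg .\tag{S7}$$

Suppose $H_M-i\eta$ is changed by a deterministic operator $A$, and mark the new quantities by primes. The resolvent identity gives

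$$\Sigma'-\Sigma=\Phi'(-\eta')^*A\,\Phi(\eta).\tag{S8}$$

Likewise,

$$\partial_W(\Sigma/W^2)=W^{-2}\,\Phi(-\eta)^*V\Phi(\eta),\qquad\|\Sigma\|\le W\|\Phi\|.\tag{S9}$$

A bound on $\Phi$ thus controls all first variations of the exact self-energy.

### B. Concentration

Gaussian concentration was combined with resolvent bounds for the Anderson model in Ref. [17]. We use three standard inequalities for a function $\mathcal F$ of a standard Gaussian vector [18]:

- $\operatorname{Var}\mathcal F\le\mathbb E|\nabla\mathcal F|^2$.
- If $\mathcal F$ is 1-Lipschitz, then $\mathbb P(\mathcal F\le\operatorname{med}\mathcal F-t)\le e^{-t^2/2}$, where med denotes the median.
- $\|\mathcal F-\mathbb E\mathcal F\|_{L^p}\le C\sqrt p\,\|\nabla\mathcal F\|_{L^p}$ for $p\ge2$.

Let $f_r(\eta)=\|G(\eta)\delta_r\|$ and $f=\max_rf_r$. These are even in $\eta$. Set $K=C_1\sqrt\ell$, where $C_1$ is a large constant.

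**Lemma 3.** *Let $\ell$ be large, $e^{-4\ell}\le\eta\le1$, and $\operatorname{med}f(\eta)\le2K$.*

*(a) One has $\mathbb P(f>4K)\le e^{-c/\varepsilon}$ and $\|\Phi(\pm\eta)\|^2\lesssim\varepsilon$.*

*(b) If also $\max_r\|\bar G(\eta)\delta_r\|\le K/8$, then $\operatorname{med}f(\eta)\le K$.*

*Proof.* Differentiating with respect to the Gaussian variables at site $s$ gives $\|\partial_sGg\|\lesssim Wf_s\,|(Gg)(s)|$. Summing over $s$,

$$\|\nabla(Gg)\|\lesssim Wf\,\|Gg\|.\tag{S10}$$

In particular $|\nabla f|\lesssim Wf^2$, so $1/f$ is globally Lipschitz with constant $O(W)$. This gives the tail bound in (a).

We have $1/\varepsilon\ge\ell^9$ and, always, $f\le2e^{4\ell}$. The event $f>4K$ is therefore negligible in all moments of order up to $2\ell$. Since also $\|g\|\lesssim\|Gg\|$, the variance inequality and Eq. (S10) give

$$\mathbb E\|(G-\bar G)g\|^2\lesssim W^2K^2\,\mathbb E\|Gg\|^2=W^2K^2\big(\|\bar Gg\|^2+\mathbb E\|(G-\bar G)g\|^2\big).$$

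Absorbing the last term and using Eq. (S7) proves the bound on $\Phi$.

For (b), part (a) gives $\mathbb Ef_r\le2\|\bar G\delta_r\|\le K/4$. The moment inequality with $p=\ell$, together with $|X|\le e^{5\ell}$, gives

$$\mathbb E\max_r|f_r-\mathbb Ef_r|\lesssim\sqrt\ell\,WK^2\ll K .$$

Hence $\mathbb Ef\le K/2$, and Markov's inequality finishes the proof. ∎

By the spectral theorem, $f(1)\le\sqrt2$ and $f(\eta')\le2f(\eta)$ for $\eta/2\le\eta'\le\eta$. We can therefore lower $\eta$ by induction. **To prove (a) on an interval $[\eta_{\min},1]$, it suffices to show $\max_r\|\bar G(\eta)\delta_r\|\le C\sqrt\ell$ at each $\eta$ in it, assuming (a) on $[\eta,1]$.** The constant $C$ must not depend on $C_1$, and we then take $C_1\ge8C$.

### C. The critical line

On the torus, $\Sigma$ is a matrix $\Sigma^{\mathbb T}(k,\eta)$. Inversion, $\psi(s)\mapsto\sigma_z\psi(-s)$, preserves the law of $H$, so $\Sigma^{\mathbb T}(0,\eta)$ is diagonal. The second symmetry of the law gives $\Xi\Sigma\Xi^{-1}=-\Sigma$. Hence

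$$\Sigma^{\mathbb T}(0,\eta)=m_\Sigma\,\sigma_z+i\tau,\qquad m_\Sigma,\tau\in\mathbb R .$$

Assume (a) at $\eta$. Comparing $\eta$ with $-\eta$ in Eq. (S8) gives $|\tau|\lesssim\varepsilon\eta$. Conjugation by $e^{ik\cdot s}$ changes $H_M$ by $O(|k|)$ and leaves $V$ fixed, so Eq. (S8) also gives $\|\Sigma^{\mathbb T}(k,\eta)-\Sigma^{\mathbb T}(0,\eta)\|\lesssim\varepsilon|k|$. Therefore

$$\bar G(k)^{-1}=H_{M+m_\Sigma}(k)-i\eta+O\big(\varepsilon(|k|+\eta)\big),\qquad|m_\Sigma|\lesssim W^2\sqrt\ell .$$

For masses in $[-2b,2b]$ we have $|\mathbf d(k)|\gtrsim|k|$. Thus $\|\bar G(k)\|\lesssim(|k|+\eta)^{-1}$. Summing over $k$ gives $\|\bar G\delta_r\|^2\lesssim\ell$ for $\eta\ge e^{-\ell}$. The induction closes, and (a) holds on the torus for all $|M|\le b$ and $e^{-\ell}\le\eta\le1$.

Define $M_c(W)$ as the solution of

$$M+m_\Sigma(M,W,\eta=e^{-\ell})=0 .$$

It exists, is unique, and is smooth in $W$, because $m_\Sigma$ is small and $|\partial_Mm_\Sigma|\lesssim\varepsilon$.

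By Eqs. (S8) and (S9), the derivatives of $m_\Sigma/W^2$ in $M$ and in $W$ are $O(\ell)$. At $M=W=0$, the operator $\Sigma/W^2$ is the on-site matrix $-\mathbb E[V_0G(0,0)V_0]$. Its $\sigma_z$ component is a Riemann sum that tends to $-\alpha$. Since $W\ell\to0$ and $M_c\ell\to0$, implicit differentiation gives Eq. (6).

Finally, put $m=M-M_c$. Equation (S8) gives

$$\|M_c\,\sigma_z+\Sigma^{\mathbb T}(0,\eta)\|\lesssim\varepsilon(|m|+\eta),\qquad e^{-\ell}\le\eta\le1 .\tag{S11}$$

## V. The disordered sample

We now prove Eq. (7). Here $m=-z/L$, the operator $G_m$ is the clean resolvent on $\Lambda$ with mass $m$, and $\hat\eta=|\eta|+1/L$.

### A. Clean Green's function

For $|\eta|\le1$ and $u=G_m\delta_r$, we claim

$$\|G_m\|\lesssim\frac1{\hat\eta},\qquad\|u\|\lesssim\sqrt\ell,\qquad\|u\|_1\lesssim\frac{\sqrt\ell}{\hat\eta},\tag{S12}$$

$$|u(s)|\lesssim\frac{\ell}{1+|s-r|},\qquad\big\||s-r|\,\nabla(u/\omega)\big\|\lesssim\sqrt\ell .\tag{S13}$$

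The first bound is Lemma 2, and it implies $\|H_0G_m\|\lesssim1$. Combine this with Lemma 1 and the discrete Sobolev inequality

$$\|\phi\|_\infty^2\lesssim\log L\,\big(\|\nabla\phi\|^2+L^{-2}\|\phi\|^2\big).$$

The result is $\|G_m\|_{2\to\infty}\lesssim\sqrt\ell$, and by duality $\|u\|\lesssim\sqrt\ell$.

Measure positions from $r$. Then $x_ju=-G_mJ_ju$. Applying the $2\to\infty$ bound and Lemma 1 to this vector gives Eq. (S13). Commuting once more gives $\|(1+\hat\eta^2|s-r|^2)u\|\lesssim\sqrt\ell$. The $\ell^1$ bound follows by Cauchy-Schwarz.

### B. Averaged Green's function

Let $e^{-4\ell}\le\eta\le1$, and assume Lemma 3(a) for $\Lambda$ on $[\eta,1]$. Write $\bar G^{-1}=H_m-i\eta+R$. We show that

$$\|RG_m\|_{1\to1}\lesssim W^2\ell^5\le W .\tag{S14}$$

Put $\bar\eta=\max(\eta,1/L)$. Choose $1=\eta_0>\dots>\eta_n=\bar\eta$, with successive ratios at most 2 and $n\lesssim\ell$. Let

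$$\tilde\Sigma(\eta)=\Sigma^\Lambda(\eta)-\Sigma^{\mathbb T}(0,\eta),$$

where the last matrix acts on each site. Define $R_0=\tilde\Sigma(1)$ and $R_j=\tilde\Sigma(\eta_j)-\tilde\Sigma(\eta_{j-1})$. Then

$$R=\sum_{j=0}^nR_j+\big[M_c\sigma_z+\Sigma^{\mathbb T}(0,\bar\eta)\big]+\big[\Sigma^\Lambda(\eta)-\Sigma^\Lambda(\bar\eta)\big].$$

The first bracket is an on-site matrix of size $O(\varepsilon\hat\eta)$, by Eq. (S11). The second has norm $O(\varepsilon/L)$, by Eq. (S8). Using Eq. (S12) and $\|\cdot\|_1\lesssim L\|\cdot\|$, each contributes $O(\varepsilon\sqrt\ell)$ to Eq. (S14).

Equation (S8) also gives $\|R_j\|\lesssim\varepsilon\eta_j$. To use this we need locality. The operator $\Pi^\perp H\Pi^\perp$ is self-adjoint with bounded nearest-neighbor hopping. The Combes-Thomas estimate [19] therefore bounds $G^\perp$ between sets at distance $d$ by $C\eta^{-1}e^{-c\eta d}$.

Take $d=\lceil C_2\ell/\eta_j\rceil$ with $C_2$ large. Up to errors $O(W^2e^{-10\ell})$, the operator $R_j$ then has two properties:

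- It has range $d$.
- It annihilates constant spinors at sites farther than $d$ from the boundary. At such sites $\Sigma^\Lambda$ agrees with $\Sigma^{\mathbb T}$ by the resolvent identity, and $\Sigma^{\mathbb T}$ acts on constants as $\Sigma^{\mathbb T}(0,\eta)$.

Tile $\Lambda$ by squares $Q$ of side $d$, and let $Q^*$ be $Q$ enlarged by $d$. For $u=G_m\delta_r$ we obtain, up to negligible errors,

$$\|R_ju\|_1\lesssim d\,\varepsilon\eta_j\sum_Q\|1_{Q^*}(u-c_Q)\| .\tag{S15}$$

Here $c_Q=0$ if $Q$ is within $10d$ of $r$ or within $3d$ of the boundary. Otherwise $c_Q$ is the mean of $u$ on $Q^*$. We bound the three kinds of squares separately.

1. There are $O(1)$ squares near $r$, and they contribute $O(\sqrt\ell)$.
2. Each other boundary square contributes $O(\ell d/\operatorname{dist}(Q,r))$, by Eq. (S13). These squares lie along four lines, so their sum is $O(\ell^2)$.
3. On the remaining squares $\omega=1$ up to a negligible error. The discrete Poincaré inequality, Cauchy-Schwarz, and Eq. (S13) bound their sum by
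$$\sum_Qd\,\|1_{Q^*}\nabla u\|\lesssim\Big(\sum_Q\frac{d^2}{\operatorname{dist}(Q,r)^2}\Big)^{1/2}\sqrt\ell\lesssim\ell .$$

Thus $\|R_ju\|_1\lesssim\varepsilon\ell^3$. Summing over $j$ proves Eq. (S14).

We can now expand $\bar G=G_m(1+RG_m)^{-1}$ in a Neumann series on $\ell^1$. This gives

$$\|(\bar G-G_m)\delta_r\|\lesssim W\sqrt\ell,\qquad\|\bar G-G_m\|_{1\to1}\lesssim W\sqrt\ell/\hat\eta .$$

The first bound yields $\|\bar G\delta_r\|\le C\sqrt\ell$, with $C$ independent of $C_1$ once $\ell$ is large. So the induction of Sec. IV B closes down to $\eta=e^{-4\ell}$.

The second bound holds for both signs of $\eta$. By the Schur test it also holds in the $\ell^2$ operator norm.

Let $\|\cdot\|_{\rm rms}$ denote the root mean square of a norm over the disorder. Adding the fluctuation $\Phi\bar Gg$, we find for deterministic $g$ and $e^{-4\ell}\le|\eta|\le1$,

$$\|(G-G_m)g\|_{\rm rms}\lesssim\frac{W\sqrt\ell}{\hat\eta}\|g\|,\qquad\|(G-G_m)\delta_0\|_{\rm rms}\lesssim W\ell .\tag{S16}$$

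### C. The marker

Let $\mathcal E$ be the event $f(e^{-4\ell})\le4K$. On $\mathcal E$, the Hilbert-Schmidt norm of $G(e^{-4\ell})$ is $O(L\sqrt\ell)$. Hence $H$ has no eigenvalue within $c/(L\sqrt\ell)$ of zero. For all $\eta$ it follows that

$$\|G\|\lesssim\min(1/|\eta|,\,L\sqrt\ell),\qquad\|G\delta_0\|\lesssim\sqrt\ell,\qquad\int_{-1}^1\|G\|\,d\eta\lesssim\ell .$$

By Eq. (S1),

$$u_j=x_jS\delta_0=-\frac1\pi\int GJ_jG\delta_0\,d\eta .$$

Let $u_j^m$ and $S_m$ be the corresponding clean quantities. On $\mathcal E$, both $\|u_j\|$ and $\|u_j^m\|$ are $O(\ell^{3/2})$. Write

$$GJ_jG-G_mJ_jG_m=(G-G_m)J_jG_m+GJ_j(G-G_m).$$

In both terms, $G-G_m$ acts on a deterministic vector when the operator is applied to $\delta_0$. Integrating Eq. (S16) therefore gives

$$\|1_{\mathcal E}(u_j-u_j^m)\|_{\rm rms}\lesssim W\ell^2,\qquad\|1_{\mathcal E}(S-S_m)u_2^m\|_{\rm rms}\lesssim W\ell^3 .$$

The ranges $|\eta|>1$ and $|\eta|<e^{-4\ell}$ contribute less than these bounds, by the resolvent identity and $\|H-H_m\|\lesssim W$.

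By Eq. (3),

$$\mathcal C-c_L(z)=\frac\pi2\operatorname{Im}\Big[\langle u_1-u_1^m,Su_2\rangle+\langle u_1^m,S(u_2-u_2^m)\rangle+\langle u_1^m,(S-S_m)u_2^m\rangle\Big].$$

On $\mathcal E$, its root mean square is $O(W\ell^{9/2})$. Off $\mathcal E$, we use $|\mathcal C|+|c_L|\lesssim L^2$ and Lemma 3(a). That part contributes at most $Ce^{2\ell}e^{-c/(2\varepsilon)}\lesssim W$. This proves Eq. (7) and completes the proof of Theorem 2. ∎

## References

[1] J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009).

[2] C. W. Groth, M. Wimmer, A. R. Akhmerov, J. Tworzydło, and C. W. J. Beenakker, Phys. Rev. Lett. **103**, 196805 (2009).

[3] R. Bianco and R. Resta, Phys. Rev. B **84**, 241106(R) (2011).

[4] M. D. Caio, G. Möller, N. R. Cooper, and M. J. Bhaseen, Nat. Phys. **15**, 257 (2019).

[5] B. D. Assunção, G. J. Ferreira, and C. H. Lewenkopf, arXiv:2401.03028.

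[6] J. Mildner, M. D. Caio, G. Möller, N. R. Cooper, and M. J. Bhaseen, arXiv:2312.16689.

[7] M. Repše, T. Rejec, and J. Mravlje, arXiv:2604.10190.

[8] L. Ulčakar, J. Mravlje, G. Lemut, and T. Rejec, arXiv:2606.03426.

[9] G. Bal, arXiv:2610.38150, extending earlier work with T. Dang.

[10] G. Panati, C. Rojas-Molina, and V. Rossi, arXiv:2604.27194.

[11] B. A. Bernevig, T. L. Hughes, and S.-C. Zhang, Science **314**, 1757 (2006).

[12] M. V. Berry and R. J. Mondragon, Proc. R. Soc. A **412**, 53 (1987).

[13] A. L. Araújo *et al.*, arXiv:1908.00145.

[14] S. Smirnov, Ann. Math. **172**, 1435 (2010); for the massive case and its maximum principle, S. C. Park, arXiv:2103.04649.

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[16] J. Bourgain, J. Stat. Phys. **172**, 314 (2018).

[17] A. Black, R. Drogin, and F. Hernández, arXiv:2506.06468.

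[18] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001); G. Pisier, Lecture Notes in Math. **1206**, 167 (1986).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Chap. 10.
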